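\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ds}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remk}{Remark}

\title{A Short Proof of the Central Limit Theorem for Volatility Functionals under Jump and Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
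This paper gives a short proof of R.~Y.~Chen's functional stable central limit theorem for nonlinear volatility functionals of a multivariate It\^o semimartingale observed with jumps and noise. On each estimation block, the leading error of the spot estimator is an off-diagonal quadratic form in martingale differences. One covariance computation for this form yields both the bias correction and the asymptotic variance. One orthogonality estimate yields both the stability of the convergence and the absence of a leverage bias. Jumps are removed path by path. The proof needs no big and small blocks and no Gaussian approximation. It covers the whole range of tuning exponents and uses four moments of the noise.
\end{abstract}

\section{Introduction}
The subject of this paper is the estimation of
\begin{equation}\label{S}
S(g)_t=\int_0^t g(c_s)\ds s,
\end{equation}
where $c$ is the spot covariance matrix of an It\^o semimartingale that has jumps and is observed with noise at mesh $\Delta_n$. Chen \cite[Theorem 1]{c18} showed that a bias-corrected plug-in estimator of (\ref{S}) obeys a functional stable central limit theorem (CLT) at the rate $\Delta_n^{1/4}$. We give a simpler proof of that theorem.

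The noise-free theory is due to \cite{mz09,jr13,llx19}. Chen's estimator joins the plug-in method and second-order correction of \cite{jr13} with pre-averaging \cite{j09,jpv10} and thresholding \cite{m09,jp12}. The proof in \cite{c18} cuts each estimation block into big and small blocks, approximates the signal by a Gaussian one, and evaluates mixed fourth moments of overlapping moving averages. Several of its steps are imported from \cite{j09,jr13}. The later version \cite{c24} keeps the blocking technique, and we know of no other proof.

For linear functionals, Koike \cite{k13,k14} avoids blocking by approximating the pre-averaged statistic with a martingale in the individual observations, a device familiar from realized kernels \cite{b08}. This is the closest earlier method, and we start from it. A nonlinear $g$ raises further difficulties, since the bias exceeds $\Delta_n^{1/4}$ and the spot estimates must be uniformly accurate. The proof meets the difficulties as follows.
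\begin{itemize}
\item \textit{Dependence}: the estimator already uses disjoint blocks. As for the spectral estimators in \cite{ab15}, each block can serve as one martingale difference. Only two conditional moments of a block and a bound on its fourth moment are then needed.
\item \textit{Bias}: the leading error of a block is an off-diagonal quadratic form. Its covariance follows from using the orthogonality of martingale differences twice, and it gives the bias and the asymptotic variance together (lemma \ref{lem.cov}).
\item \textit{Stochastic volatility}: this form is asymptotically orthogonal to every square-integrable martingale (lemma \ref{lem.orth}). Applied to the martingale part of $c$, this removes the cross term between statistical and discretization errors, whose size is exactly $\Delta_n^{1/4}$. Applied to arbitrary martingales, it gives stability.
\item \textit{Noise and jumps}: a single pathwise bound on the total truncation error serves for both uniform consistency and the CLT (lemma \ref{lem.jump}).
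\item \textit{Unbounded derivatives}: as in \cite{c18}, we use the spatial localization of \cite{ltt17}.
\end{itemize}
The only limit theorem quoted is Jacod's stable CLT for martingale difference arrays, which \cite{c18} also uses.

\section{Setting}
\subsection{Model}
On a filtered probability space $(\Omega,\F,(\F_t),\PP)$, let
\begin{equation}\label{model}
Y_t=X_t+\e_t,\qquad X_t=X_0+\int_0^tb_s\ds s+M_t+J_t,\qquad M_t=\int_0^t\sigma_s\ds W_s .
\end{equation}
These processes are $\R^d$-valued, and $W$ is a $d'$-dimensional Brownian motion. Appendix \ref{sec.assump} states the assumptions precisely. In outline:
\begin{itemize}
\item $b$ is locally bounded, and $c=\sigma\sigma^\T$ is an It\^o semimartingale that stays locally in convex compact sets $\s_m$;
\item $J$ is the sum of its jumps, with activity index $\nu\in[0,1)$;
\item given the strict past, $\e_t$ is centered, has covariance $\gamma_{t-}$ for a semimartingale $\gamma$, and has a locally bounded fourth moment.
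\end{itemize}

\subsection{Observations}
The data are the values of $Y$ at the times $j\Delta_n$, $j\ge0$, and $\Delta_n\to0$. For a process $H$ we put $\Delta^n_jH=H_{j\Delta_n}-H_{(j-1)\Delta_n}$.

\subsection{Notations}
We write $|\cdot|$ for a fixed norm on vectors, matrices or tensors, and $\|\cdot\|_p$ for the $L^p$ norm. The conditional expectations given $\F_t$ and $\F_{t-}$ are $\E_t$ and $\E_{t-}$. For vectors, $x^{\otimes2}=xx^\T$ and $x\circ y=xy^\T+yx^\T$. A dot denotes contraction over all matrix indices, so that $\partial g\cdot A=\sum_{j,k}\partial_{jk}g\,A^{jk}$. A function of symmetric matrices is differentiated as $x\mapsto g((x+x^\T)/2)$. Any other smooth extension gives the same formulas below.

\section{Methods}
This section recalls the estimator of \cite{c18}.

\subsection{Building blocks}
Let $\varphi:\R\to\R$ be continuous, zero outside $(0,1)$, not identically zero, and piecewise $\mathcal C^1$ with a piecewise Lipschitz derivative. Given integers $l_n<k_n$, put $\varphi^n_p=\varphi(p/l_n)$ and $\psi_n=\sum_p(\varphi^n_p)^2$. For a process $H$, set
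\[
\overline H^n_i=\psi_n^{-1/2}\sum_{p=1}^{l_n-1}\varphi^n_p\,\Delta^n_{i+p-1}H,\qquad
\widehat H^n_i=\frac1{2\psi_n}\sum_{p=0}^{l_n-1}(\varphi^n_{p+1}-\varphi^n_p)^2(\Delta^n_{i+p}H)^{\otimes2}.
\]
With a threshold $\nu_n$ and $m_n=\lfloor\theta'\Delta_n^{-1/2}\rfloor$, where $\theta'>0$, the spot estimators are
\begin{align*}
\widehat c^{\,n}_i&=\frac1{(k_n-l_n)\Delta_n}\sum_{p=1}^{k_n-l_n+1}\Big[(\overline Y^n_{i+p})^{\otimes2}\one_{\{|\overline Y^n_{i+p}|\le\nu_n\}}-\widehat Y^n_{i+p}\Big],\\
\widehat\gamma^n_i&=\frac1{2m_n}\sum_{p=1}^{m_n}(\Delta^n_{i+p}Y)^{\otimes2}.
\end{align*}

\subsection{The estimator}
Let $g$ be an $\R^q$-valued function of symmetric matrices such that
\begin{equation}\label{g.cond}
g\text{ is }\mathcal C^3\text{ on an open set containing }\textstyle\bigcup_m\s_m .
\end{equation}
Outside that set, $g$ and its derivatives may be assigned arbitrary measurable values.

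\begin{defn}
With $N^n_t=\lfloor t/(k_n\Delta_n)\rfloor$, $a^n_t=t/(N^n_tk_n\Delta_n)$ and $\Xi$ as in (\ref{Xi}), let
\[
\widehat S(g)^n_t=a^n_t\,k_n\Delta_n\sum_{i=0}^{N^n_t-1}\big[g(\widehat c^{\,n}_{ik_n})-B(g)^n_{ik_n}\big],\qquad
B(g)^n_i=\frac{\partial^2g(\widehat c^{\,n}_i)\cdot\Xi(\widehat c^{\,n}_i,\widehat\gamma^n_i)}{2k_n\Delta_n^{1/2}} .
\]
When $N^n_t=0$, we set $\widehat S(g)^n_t=0$.
\end{defn}

\subsection{Choosing tuning parameters}
Fix $\theta,\alpha>0$ and require
\begin{equation}\label{tuning}
\begin{cases}
\theta_n:=l_n\Delta_n^{1/2}=\theta+o(k_n\Delta_n^{3/4}),&\\[2pt]
k_n\asymp\Delta_n^{-\kappa},&\kappa\in\big(\tfrac23\vee\tfrac{2+\nu}4,\tfrac34\big),\\[2pt]
\nu_n=\alpha\Delta_n^\rho,&\rho\in\big[\tfrac14+\tfrac{1-\kappa}{2-\nu},\tfrac12\big).
\end{cases}
\end{equation}
The ranges of $\kappa$ and $\rho$ are those of \cite{c18}. The first line holds for $l_n=\lfloor\theta\Delta_n^{-1/2}\rfloor$, and more generally under the customary condition $l_n=\theta\Delta_n^{-1/2}+o(\Delta_n^{-1/4})$.

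\section{Asymptotics}
\subsection{Elements}
For $r,r'\in\{0,1\}$, let
\[
\phi_0(s)=\int\varphi(y)\varphi(y-s)\ds y,\quad \phi_1(s)=\int\varphi'(y)\varphi'(y-s)\ds y,\quad \Phi_{rr'}=\int_0^1\phi_r(s)\phi_{r'}(s)\ds s .
\]
For matrices $x,z$, define the tensors
\[
\Theta(x,z)^{jk,lm}=x^{jl}z^{km}+x^{jm}z^{kl}+x^{km}z^{jl}+x^{kl}z^{jm},\qquad\Sigma(x)=\tfrac12\Theta(x,x),
\]
\begin{equation}\label{Xi}
\Xi(x,z)=\frac{2\theta}{\phi_0(0)^2}\Big[\Phi_{00}\Sigma(x)+\frac{\Phi_{01}}{\theta^2}\Theta(x,z)+\frac{\Phi_{11}}{\theta^4}\Sigma(z)\Big].
\end{equation}

\begin{defn}
Let $Z(g)$ be a continuous process on an extension of the probability space which, given $\F$, is centered Gaussian with independent increments and covariance
\[
V(g)_t=\int_0^t\sum_{j,k,l,m}\partial_{jk}g(c_s)\,\partial_{lm}g(c_s)^\T\,\Xi(c_s,\gamma_s)^{jk,lm}\ds s .
\]
\end{defn}

\subsection{The formal result}
\begin{thm}\label{CLT}
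Under assumptions \ref{A1} and \ref{A2} and conditions (\ref{g.cond}) and (\ref{tuning}),
\[
\Delta_n^{-1/4}\big[\widehat S(g)^n-S(g)\big]\longrightarrow Z(g)
\]
$\F$-stably in law in the Skorokhod space $\mathbb D([0,\infty),\R^q)$.
\end{thm}

\begin{remk}
This is theorem 1 of \cite{c18}, with two implicit hypotheses written out. The printed assumptions of \cite{c18} contain no noise moment beyond the second, although its proof uses eighth and higher moments. They also ask only for $l_n\asymp\theta\Delta_n^{-1/2}$, which does not determine $\theta$. The later version \cite{c24} assumes eight moments and $l_n=\lfloor\theta\Delta_n^{-1/2}\rfloor$. Our conditions are weaker on both counts. Section \ref{sec.moments} shows that the theorem is false without some moment condition.
\end{remk}

The proof occupies appendix \ref{sec.proof}.

\section{Discussions}
\subsection{Noise moments}\label{sec.moments}
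Take $d=1$, $X=W$ and $g(x)=x$, and enumerate the sampling times of all the grids as $t_1,t_2,\dots$. Let the variables $\e_t$ be independent of each other and of $W$, symmetric, with a common variance $\gamma_0>0$, and such that $\PP(\e_{t_p}\ne0)=2^{-p-1}$. The printed assumptions of \cite{c18} then hold.

On an event of probability at least $1/2$, independent of $W$, all the sampled noise vanishes. Conditionally on this event, theorem \ref{CLT} with $\e=0$ gives the limit variance $t\,\Xi(1,0)$. Stable convergence with the variance $t\,\Xi(1,\gamma_0)>t\,\Xi(1,0)$ is therefore impossible.

\subsection{Scope}
Three hypotheses of \cite{c18} are not used here: the H\"older condition on $b$, the invertibility of $c$, and the conditional independence of the noise. If $\theta_n$ replaces $\theta$ in $B(g)$, the same proof needs only $\theta_n\to\theta$. The variant for polynomially growing $g$ under a different tuning range, \cite[Theorem 2]{c18}, is not treated.

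\appendix
\section{Assumptions}\label{sec.assump}
Let $\mathfrak p$ be an $(\F_t)$-Poisson random measure on $\R_+\times E$ with compensator $\mathfrak q=\mathrm ds\otimes\lambda(\mathrm dx)$. With progressively measurable coefficients, and with $\delta,\delta^{(c)}$ predictable, let
\[
J_t=\int_{(0,t]\times E}\delta\ds\mathfrak p,\qquad
c_t=c_0+\int_0^tb^{(c)}_s\ds s+\int_0^t\sigma^{(c)}_s\ds W_s+\int_{(0,t]\times E}\delta^{(c)}\ds(\mathfrak p-\mathfrak q).
\]

\begin{assumption}[regularity]\label{A1}
There are $\nu\in[0,1)$, stopping times $\tau_m\uparrow\infty$, convex compact sets $\s_m$ of positive semidefinite matrices, and bounded $\lambda$-integrable functions $\Gamma_m$ such that, for $t\le\tau_m$ and with $0^0=0$,
\begin{gather*}
c_t\in\s_m,\qquad|b_t|+|\sigma_t|+|b^{(c)}_t|+|\sigma^{(c)}_t|\le m,\\
|\delta(t,x)|^\nu\wedge1\le\Gamma_m(x),\qquad|\delta^{(c)}(t,x)|^2\wedge1\le\Gamma_m(x).
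\end{gather*}
\end{assumption}

\begin{assumption}[noise]\label{A2}
The process $\e$ is adapted. There are a semimartingale $\gamma$ and constants $K_m$ such that, for each $t>0$, almost surely on $\{t\le\tau_m\}$,
\[
\E_{t-}\e_t=0,\qquad\E_{t-}\e_t^{\otimes2}=\gamma_{t-},\qquad\E_{t-}|\e_t|^4\le K_m .
\]
\end{assumption}

Assumption \ref{A1} is A-$\nu$ of \cite{c18} without its H\"older condition. Assumption \ref{A2} covers the noise model A-$\gamma$ of \cite{c18}, which follows \cite{j09}. In that model $X$ lives on a space $(\Omega^{(0)},\F^{(0)},(\F^{(0)}_t))$. Given $\F^{(0)}$, the $Y_t$ are independent with $\F^{(0)}_t$-measurable laws $Q_t$, of mean $X_t$ and covariance $\gamma_t$, and $\gamma$ is an It\^o semimartingale. Martingales of $(\F^{(0)}_t)$ remain martingales when the past of $Y$ is added to the filtration. Conditioning first on $\F^{(0)}$ and $(Y_s)_{s<t}$, and using $\gamma_t=\gamma_{t-}$ a.s., gives the two identities in assumption \ref{A2}. The inequality holds when the centered fourth moments of $Q_t$ are locally bounded.

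\section{Derivation}\label{sec.proof}
\subsection{Preliminaries}
Fix a horizon $T$ and drop the index $n$ from $\Delta_n,k_n,l_n,\psi_n,N^n_t$. We write $x\lesssim y$ if $x\le Ky$ for a deterministic constant $K$ that does not depend on $n$ or on any running index.

\medskip\noindent\textbf{I. Scales.}
Let $h=k\Delta$ be the length of a block, and let $\eta=(k\Delta^{1/2})^{-1/2}$, which will be the size of its statistical error. Then $\Delta^{1/4}=\eta h^{1/2}$ and $l/k=\theta_n\eta^2$. The bounds on $\kappa$ give
\begin{equation}\label{scales}
\begin{aligned}
&h=o(\Delta^{1/4}),\quad h=o(\eta^2)&&(\kappa<3/4),\\
&\eta^3=o(\Delta^{1/4}),\quad\eta^4=o(h),\quad k^{-1/2}=o(h)&&(\kappa>2/3).
\end{aligned}
\end{equation}
Unless otherwise indicated, $i$ runs over the blocks $0\le i<N_T$, $j$ over the observations $1\le j\le T/\Delta$, and $a$ over the windows $0\le a\le T/\Delta-l$. Put $I_i=[ih,(i+1)h]$.

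\medskip\noindent\textbf{II. Localization.}
It suffices to prove the theorem for models that agree with the given one on $[0,T]$ with probability arbitrarily close to one. Stop $b$, $\sigma$ and $c$ at $\tau_m$. Then $b$ and $\sigma$ are bounded, and $c$ stays in the convex compact set $\s=\s_m$. In particular the jumps of $c$ are bounded, so
\begin{equation}\label{c.dec}
c_t-c_s=L^c_t-L^c_s+O(|t-s|),\qquad\|c_t-c_s\|_2\lesssim|t-s|^{1/2}
\end{equation}
on $[0,T]$, where $L^c$ is a square-integrable martingale and the $O$-bound is deterministic.

Once it is killed on first exceeding a high level, $\gamma$ is a bounded semimartingale, and both parts of its canonical decomposition have bounded jumps. Hence there is a stopping time $\tau\le\tau_m$, with $\PP(\tau\le T)$ small, such that $\gamma\one_{[0,\tau)}$ is a bounded martingale plus a process with bounded total variation. Replace $\gamma$ by $\gamma\one_{[0,\tau)}$ and $\e_t$ by $\e_t\one_{\{t\le\tau\}}$, and truncate $\e_0$ at a high level. Since $\{t\le\tau\}\in\F_{t-}$, assumption \ref{A2} now holds on all of $\Omega$.

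The oscillations $\omega_i=\sup_{s\in I_i}(|c_s-c_{ih}|+|\gamma_s-\gamma_{ih}|)$ are bounded. The inequalities of Doob and Cauchy--Schwarz give
\begin{equation}\label{osc}
\sum_i\|\omega_i\|_2^2\lesssim1,\qquad h\sum_i\|\omega_i\|_2\lesssim h^{1/2}.
\end{equation}
The process $J$ is left unchanged. Its jumps $x_s=J_s-J_{s-}$ satisfy
\begin{equation}\label{jumps}
\sum_{s\le T}|x_s|^\nu<\infty\quad\text{a.s.},
\end{equation}
because $\E\sum_{s\le T\wedge\tau_m}(|x_s|^\nu\wedge1)\le T\int\Gamma_m\ds\lambda$ for every $m$.

\medskip\noindent\textbf{III. Martingale differences.}
We use Burkholder's inequalities \cite[Theorems 2.10 and 2.11]{hh80} in the following form. For martingale differences $D_j$ with respect to $(\mathcal G_j)$ and $p\ge2$,
\begin{align}
\Big\|\sum D_j\Big\|_p&\le K_p\Big(\sum\|D_j\|_p^2\Big)^{1/2},\label{B1}\\
\Big\|\sum D_j\Big\|_p&\le K_p\Big\|\Big(\sum\E(|D_j|^2\mid\mathcal G_{j-1})\Big)^{1/2}\Big\|_p+K_p\big\|\max|D_j|\big\|_p.\label{B2}
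\end{align}
Put signal and noise on the same scale by setting
\[
\xi_j=(\xi^0_j,\xi^1_j)=(\Delta^{-1/2}\Delta^n_jM,\ \e_{j\Delta})\in\R^{2d},\qquad\xi_0=(0,\e_0).
\]
For $j\ge1$ these are martingale differences with $\E_{(j-1)\Delta}|\xi_j|^4\lesssim1$. Since $\xi^0_j$ is $\F_{j\Delta-}$-measurable, the two components are conditionally uncorrelated. Thus, for $ik<j\le(i+1)k$,
\begin{equation}\label{freeze}
\big\|\E_{(j-1)\Delta}\xi_j^{\otimes2}-C_i\big\|_2\lesssim\|\omega_i\|_2,\qquad C_i=\diag(C^0_i,C^1_i):=\diag(c_{ih},\gamma_{ih}).
\end{equation}
Define the weights
\[
w^0_p=\psi^{-1/2}\varphi^n_p,\qquad w^1_p=-(\psi\Delta)^{-1/2}(\varphi^n_{p+1}-\varphi^n_p).
\]
They vanish unless $0\le p<l$. Also $\sum_p(w^0_p)^2=1$, and $|w^r_p|\lesssim l^{-1/2}$ because $\psi=l\phi_0(0)+O(1)$. Summation by parts gives
\begin{equation}\label{Ybar}
\overline Y^n_{a+1}=\Delta^{1/2}(z_a+\bar b_a)+\overline J^n_{a+1},\qquad
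\widehat Y^n_{a+1}=\frac\Delta2\sum_p(w^1_p)^2(\Delta^n_{a+p+1}Y)^{\otimes2},
\end{equation}
where
\[
z_a=\sum_p\big(w^0_p\xi^0_{a+p}+w^1_p\xi^1_{a+p}\big),\qquad
\bar b_a=\Delta^{-1/2}\sum_{p\ge1}w^0_p\int_{(a+p-1)\Delta}^{(a+p)\Delta}b_s\ds s .
\]
We have $|\bar b_a|\lesssim\Delta^{1/4}$, and $\|z_a\|_4\lesssim1$ by (\ref{B1}).

\medskip\noindent\textbf{IV. Prediction over a block.}
If $v$ is progressively measurable and $\E\int_0^T|v_s|^2\ds s<\infty$, then
\begin{equation}\label{pred}
\sum_i\int_{I_i}\|v_s-\E_{ih}v_s\|_2\ds s\to0 .
\end{equation}
Indeed, the left side is a seminorm in $v$, bounded by a constant times the norm of $L^2(\Omega\times[0,T])$. It tends to zero for bounded continuous adapted processes, and these are dense.

\medskip\noindent\textbf{V. Negligible arrays.}
Let $R_i$ be $\F_{(i+1)h}$-measurable, and suppose that
\begin{equation}\label{negl}
h\sum_i\|\E_{ih}R_i\|_1=o(\Delta^{1/4}),\qquad h\sum_i\|R_i\|_2^2=o(\eta^2).
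\end{equation}
Then $\sup_{t\le T}|h\sum_{i<N_t}R_i|=o_p(\Delta^{1/4})$, by Doob's inequality for the centered sums and $h\eta^2=\Delta^{1/2}$. Condition (\ref{negl}) is preserved when $R_i$ is multiplied by a uniformly bounded $\F_{ih}$-measurable factor.

\medskip\noindent\textbf{VI. Jacod's theorem} (\cite[Theorem IX.7.28]{js03}, \cite[Theorem 2.2.15]{jp12}).
Let $\zeta_i=\zeta^n_i$ be $\F_{(i+1)h}$-measurable vectors in $L^4$ with $\E_{ih}\zeta_i=0$, and let $V$ be continuous and adapted. Suppose that for every $t$, in probability,
\begin{equation}\label{jacod}
\sum_{i<N_t}\E_{ih}\zeta_i^{\otimes2}\to V_t,\qquad
\sum_{i<N_t}\E_{ih}|\zeta_i|^4\to0,\qquad
\sum_{i<N_t}\E_{ih}\big[\zeta_i(L_{(i+1)h}-L_{ih})\big]\to0,
\end{equation}
whenever $L$ is a component of $W$ or a bounded martingale. Then the process $\sum_{i<N_t}\zeta_i$ converges stably in law. Its limit is continuous and, given $\F$, is centered Gaussian with independent increments and covariance $V$.

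\subsection{Properties of the spot estimator: I. jumps}
\begin{lem}\label{lem.jump}
We have
\[
\sum_a\Big|(\overline Y^n_{a+1})^{\otimes2}\one_{\{|\overline Y^n_{a+1}|\le\nu_n\}}-\Delta(z_a+\bar b_a)^{\otimes2}\Big|=o_p(h).
\]
\end{lem}

\begin{proof}
We first show that $\mu:=\Delta^{1/2}\max_a|z_a+\bar b_a|/\nu_n$ tends to zero in probability. Fix $R\ge1$, and define $z'_a$ like $z_a$, from $\xi'_j=\xi_j\one_{\{|\xi_j|\le R\sqrt l\}}$. The probability that some $z'_a$ differs from $z_a$ is $\lesssim\Delta^{-1}R^{-4}l^{-2}\lesssim R^{-4}$. Since $|\E_{(j-1)\Delta}\xi'_j|\lesssim l^{-1/2}$, each $z'_a$ is a bounded variable plus a sum of martingale differences. These differences are $O(R)$, and their conditional variances add up to $O(1)$. By (\ref{B2}), the $z'_a$ are bounded in every $L^p$, so $\max_a|z'_a|=O_p(\Delta^{-1/p})$. Take $1/p<1/2-\rho$ and then let $R\to\infty$.

The rest of the argument is pathwise. Let $v_a=|\overline J^n_{a+1}|/\nu_n$, and let $\Lambda(v)=\max\{0,\min\{v,3-v\}\}$. On $\{\mu\le1/2\}$, the $a$-th summand in the lemma is
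\[
\lesssim\nu_n^2\big[\Lambda(v_a)+\mu\,(v_a\wedge1)\big].
\]
Indeed, if the window is kept, then $v_a\le3/2$ and the summand is $\lesssim\nu_n^2v_a$. If it is discarded, then $v_a\ge1/2$ and the summand is $\lesssim\nu_n^2\mu^2$.

Put $u=\psi^{1/2}\nu_n\asymp\Delta^{\rho-1/4}$, so that $u\to0$ and $lu\to\infty$. The lower bound on $\rho$ says that $u^{2-\nu}\lesssim h$, and hence $\nu_n^2\lesssim hu^\nu/l$. It remains to show that, in probability,
\begin{equation}\label{goal}
\frac{u^\nu}l\sum_a\big[\Lambda(v_a)+\mu\,(v_a\wedge1)\big]\to0 .
\end{equation}
Now $v_a\lesssim\sum|x_s|/u$, where the sum is over the jumps in window $a$. Each jump lies in at most $l$ windows, and $v\mapsto v\wedge1$ is subadditive. Therefore
\begin{equation}\label{subadd}
\frac{u^\nu}l\sum_a(v_a\wedge1)\lesssim\sum_{s\le T}u^\nu\Big(\frac{|x_s|}u\wedge1\Big)\le\sum_{s\le T}|x_s|^\nu .
\end{equation}
If $\nu>0$, the middle sum tends to zero by (\ref{jumps}) and dominated convergence. As $\Lambda(v)\le2(v\wedge1)$, this proves (\ref{goal}).

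If $\nu=0$, then (\ref{subadd}) still disposes of the term containing $\mu$. There are finitely many jumps, so eventually no window contains two of them. A jump $x_s$ then contributes to $l^{-1}\sum_a\Lambda(v_a)$ at most
\[
\frac1l\sum_{p=1}^l\Lambda\Big(\frac{|\varphi(p/l)x_s|}u\Big)=\int_0^1\Lambda\Big(\frac{|\varphi(y)x_s|}u\Big)\ds y+O\Big(\frac{|x_s|}{lu}\Big).
\]
This tends to zero, because $\Lambda$ is bounded and vanishes at $0$ and on $[3,\infty)$.
\end{proof}

\subsection{Properties of the spot estimator: II. continuous part}
\subsubsection{Variables}
In block $i$, let $\avg_a$ denote the average over the $k-l$ windows $ik<a\le(i+1)k-l$. Define
\begin{gather*}
\bar c_i=\avg_a\sum_p(w^0_p)^2c_{(a+p)\Delta},\qquad P_i=\avg_a\,z_a\circ\bar b_a,\\
U_i=\sum_{ik<j'<j\le(i+1)k}\ \sum_{r,r'=0}^1Q^{rr'}_{jj'}\,\xi^r_j\circ\xi^{r'}_{j'},\qquad Q^{rr'}_{jj'}=\avg_a\,w^r_{j-a}w^{r'}_{j'-a}.
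\end{gather*}
Thus $U_i$ is the part of $\avg_az_a^{\otimes2}$ that comes from pairs of distinct times. The matrix $\bar c_i$ is a convex combination, with deterministic weights, of values of $c$ at grid points of $I_i$. The drift term satisfies $\|P_i\|_4\lesssim\Delta^{1/4}$.

\begin{lem}\label{lem.dec}
Write $\widehat c^{\,n}_{ik}=\bar c_i+U_i+P_i+e_i$ and $\widehat\gamma^n_{ik}=\gamma_{ih}+\chi_i$. Then
\[
\sum_i|e_i|=o_p(1),\qquad\sum_i|\chi_i|^2=O_p(1).
\]
\end{lem}

\begin{proof}
As $X$ is a semimartingale, $\sum_j|\Delta^n_jX|^2=O_p(1)$. Also $\sum_j|\Delta^n_j\e|^2=O_p(\Delta^{-1})$. By Cauchy--Schwarz,
\[
G:=\sum_j\big|(\Delta^n_jY)^{\otimes2}-(\Delta^n_j\e)^{\otimes2}\big|=O_p(\Delta^{-1/2}).
\]
By (\ref{Ybar}), replacing $\widehat Y$ by $\widehat\e$ changes the $\widehat c^{\,n}_{ik}$ by a total of $O(\Delta G/h)=o_p(1)$. By lemma \ref{lem.jump}, replacing the truncated squares by $\Delta(z_a+\bar b_a)^{\otimes2}$ also costs a total of $o_p(1)$.

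There are $O(1/h)$ blocks and $k^{-1/2}=o(h)$. So in each block we may discard any term whose $L^1$ norm is $O(k^{-1/2})$. This applies to the window $a=ik$ and to $\avg_a\bar b_a^{\otimes2}$. With $j=a+p$, what remains of $e_i$ is
\begin{multline*}
\sum_p\avg_a\Big\{(w^0_p)^2\big[(\xi^0_j)^{\otimes2}-c_{j\Delta}\big]+w^0_pw^1_p\big[\xi^0_j\circ\xi^1_j\big]\\
+\tfrac12(w^1_p)^2\big[\xi^1_j\circ\xi^1_{j+1}\big]+\tfrac12(w^1_p)^2\big[(\xi^1_j)^{\otimes2}-(\xi^1_{j+1})^{\otimes2}\big]\Big\}.
\end{multline*}
Fix $p$ and let $a$ vary. The last bracket telescopes. The middle two are martingale differences bounded in $L^2$. So is the first, once $c_{j\Delta}$ is replaced by $\Delta^{-1}\int_{(j-1)\Delta}^{j\Delta}c_s\ds s$, which costs $O(\Delta^{1/2})$ in $L^2$. Each bracket therefore has an average of order $k^{-1/2}$ in $L^2$. Since $\sum_p|w^r_pw^{r'}_p|\lesssim1$, the first claim follows.

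Replacing $Y$ by $\e$ changes the $\widehat\gamma^n_{ik}$ by a total of at most $G/m_n=O_p(1)$, so the sum of the squared changes is also $O_p(1)$. Expand $(\Delta^n_j\e)^{\otimes2}$ as above, and note that the $(\xi^1_j)^{\otimes2}-\gamma_{j\Delta-}$ are martingale differences bounded in $L^2$. The remaining error has $L^2$ norm $\lesssim m_n^{-1/2}+\|\omega_i\|_2$. The second claim follows from (\ref{osc}) and $m_nh\to\infty$.
\end{proof}

\subsubsection{Estimates of $U_i$}
Regard $U_i$ as a vector in $\R^{d^2}$ and collect its terms according to the later time:
\[
U_i=\sum_{ik<j\le(i+1)k}A_j\xi_j .
\]
The matrix $A_j$ is a linear function of the $\xi_{j'}$ with $\max\{ik,j-l\}<j'<j$. Its coefficients are deterministic and of order $1/k$, because $|Q^{rr'}_{jj'}|\lesssim1/k$. Two applications of (\ref{B1}), together with $\E_{(j-1)\Delta}|\xi_j|^4\lesssim1$, give
\begin{equation}\label{AU}
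\E_{ih}A_j=0,\quad\|A_j\|_4\lesssim\frac{\sqrt l}k\lesssim\frac\eta{\sqrt k},\qquad\E_{ih}U_i=0,\quad\|U_i\|_4\lesssim\eta .
\end{equation}

\begin{lem}\label{lem.cov}
We have
\[
\big\|\E_{ih}(U_i\otimes U_i)-\eta^2\,\Xi(c_{ih},\gamma_{ih})\big\|_1\lesssim\eta^2\big(\|\omega_i\|_2+\eta^2+|\theta_n-\theta|\big).
\]
\end{lem}

\begin{proof}
By orthogonality in $j$,
\[
\E_{ih}(U_i\otimes U_i)=\sum_j\E_{ih}\big[A_j\,(\E_{(j-1)\Delta}\xi_j^{\otimes2})\,A_j^\T\big].
\]
Replace the inner covariance by $C_i$. By (\ref{freeze}), the $L^1$ error is $\lesssim\sum_j\|A_j\|_4^2\|\omega_i\|_2\lesssim\eta^2\|\omega_i\|_2$. Since $C_i$ is $\F_{ih}$-measurable, orthogonality in $j'$ now applies to $\E_{ih}[A_jC_iA_j^\T]$. Replace $\E_{ih}\xi_{j'}^{\otimes2}$ by $C_i$ as well. There are $O(kl)$ terms with coefficients $O(k^{-2})$, so the error has the same bound.

The result is what one would get from independent centered $\xi_j$ with covariance $C_i$. For independent centered vectors $x,y$ with covariances $C,C'$, the covariance of $x\circ y$ is $\Theta(C,C')$. As $C_i$ is block diagonal, we obtain
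\begin{equation}\label{frozen}
\sum_{r,r'}\Theta(C^r_i,C^{r'}_i)\sum_{j'<j}(Q^{rr'}_{jj'})^2 .
\end{equation}

It remains to evaluate a deterministic sum. Put $f_0=\varphi$, $f_1=-\varphi'/\theta_n$ and $F_{rr'}(s)=\int f_r(y)f_{r'}(y-s)\ds y$. The $f_r$ are piecewise Lipschitz, so the $F_{rr'}$ are Lipschitz and the Riemann sums below have errors $O(1/l)$. If $ik+l\le j\le(i+1)k-l$, every window containing $j$ enters the average, and for $0<p<l$,
\[
(k-l)\,Q^{rr'}_{j,j-p}=\sum_{p'}w^r_{p'}w^{r'}_{p'-p}=\frac{F_{rr'}(p/l)}{\phi_0(0)}+O(1/l).
\]
The other $O(l)$ values of $j$ contribute $O(l^2/k^2)$ to the sum of squares. Hence
\[
\sum_{j'<j}(Q^{rr'}_{jj'})^2=\frac{\theta_n\eta^2}{\phi_0(0)^2}\int_0^1F_{rr'}(s)^2\ds s+O(\eta^4).
\]
Here $F_{00}=\phi_0$, $F_{11}=\phi_1/\theta_n^2$ and $F_{01}=-F_{10}=\phi_0'/\theta_n$. Since $\phi_0''=-\phi_1$ and $\phi_0'(0)=\phi_0(1)=0$, integration by parts gives $\int_0^1(\phi_0')^2=\Phi_{01}$. So (\ref{frozen}) equals $\eta^2\Xi(c_{ih},\gamma_{ih})+O(\eta^4)$, with $\theta_n$ in place of $\theta$ in (\ref{Xi}). Passing to $\theta$ costs $O(\eta^2|\theta_n-\theta|)$.
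\end{proof}

\begin{lem}\label{lem.orth}
For every real martingale $L$ with $\E L_T^2<\infty$,
\[
h\sum_i\ \max_{ik\le j\le(i+1)k}\big\|\E_{ih}\big[U_i(L_{j\Delta}-L_{ih})\big]\big\|_1=o(\Delta^{1/4}).
\]
\end{lem}

\begin{proof}
Let $y_j=(y^0_j,y^1_j)=\E_{(j-1)\Delta}(\xi_j\Delta^n_jL)$. By orthogonality, and because $\E_{ih}A_{j'}=0$,
\[
\E_{ih}\big[U_i(L_{j\Delta}-L_{ih})\big]=\sum_{ik<j'\le j}\E_{ih}\big[A_{j'}(y_{j'}-\E_{ih}y_{j'})\big].
\]
In view of (\ref{AU}) and the identity $h\eta/\sqrt k=\Delta^{3/4}$, it suffices to show that, for $r=0,1$,
\begin{equation}\label{y}
\Delta^{1/2}\sum_i\sum_{ik<j\le(i+1)k}\|y^r_j-\E_{ih}y^r_j\|_2\to0 .
\end{equation}

\textit{Signal.} Since $\sigma$ is bounded, the Kunita--Watanabe inequality gives $\langle M,L\rangle_t=\int_0^tv_s\ds s$ for a predictable $v$ with $\E\int_0^T|v_s|^2\ds s<\infty$. Then $\Delta^{1/2}y^0_j=\E_{(j-1)\Delta}\int_{(j-1)\Delta}^{j\Delta}v_s\ds s$. By Jensen's inequality, the sum in (\ref{y}) is at most the sum in (\ref{pred}).

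\textit{Noise.} Since $\E_{t-}\e_t=0$, we have $y^1_j=\E_{(j-1)\Delta}[\e_{j\Delta}(L_{j\Delta}-L_{j\Delta-})]$. Hence $\|y^1_j\|_2\lesssim\ell_{j\Delta}$, where $\ell_t=\|L_t-L_{t-}\|_2$. These deterministic numbers satisfy $\sum_{0<t\le T}\ell_t^2\le\E[L]_T<\infty$. For any finite set $D\subset(0,T]$, Cauchy--Schwarz gives
\[
\Delta^{1/2}\sum_j\ell_{j\Delta}\le\Delta^{1/2}\sum_{t\in D}\ell_t+\Big(T\sum_{t\in(0,T]\setminus D}\ell_t^2\Big)^{1/2}.
\]
Let $n\to\infty$ and then enlarge $D$.
\end{proof}

\subsection{Structure}
We have $\sum_i\E(|U_i|^4+|P_i|^4)\lesssim\eta^4/h\to0$. With lemma \ref{lem.dec}, this gives
\[
\max_i|\widehat c^{\,n}_{ik}-\bar c_i|=o_p(1).
\]
By convexity, $\bar c_i\in\s$. With probability tending to one, the estimator therefore depends only on the values of $g$ in any given neighborhood of $\s$. After multiplying by a smooth cutoff, we may assume that $g$ is $\mathcal C^3$ with compact support.

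Let $\beta_i=(\bar c_i-c_{ih})+U_i+P_i$, so that $\widehat c^{\,n}_{ik}=c_{ih}+\beta_i+e_i$. Write $g'_i=\partial g(c_{ih})$ and $g''_i=\partial^2g(c_{ih})$. Around $c_{ih}$, expand $g(c_{ih}+\beta_i)$ to second order and $g(c_s)$ to first order. This gives
\begin{equation}\label{taylor}
g(\widehat c^{\,n}_{ik})-B(g)^n_{ik}-\frac1h\int_{I_i}g(c_s)\ds s
=g'_i\cdot U_i+g'_i\cdot(R^1_i+R^2_i)+g''_i\cdot(R^3_i+\tfrac12R^4_i)+R^5_i,
\end{equation}
where
\begin{align*}
R^1_i&=\bar c_i-\frac1h\int_{I_i}c_s\ds s,&R^2_i&=P_i,\\
R^3_i&=U_i\otimes(\bar c_i-c_{ih}),&R^4_i&=U_i\otimes U_i-\eta^2\,\Xi(c_{ih},\gamma_{ih}),
\end{align*}
and
\[
|R^5_i|\lesssim|e_i|+\omega_i^2+|P_i|^2+|U_i||P_i|+|\beta_i|^3+\eta^2\big(|\beta_i|+|\chi_i|+|\chi_i|^2\big).
\]
The last group of terms comes from $B(g)^n_{ik}$. There we used that $\partial^2g(x)\cdot\Xi(x,z)$ is a quadratic polynomial in $z$ whose coefficients are bounded Lipschitz functions of $x$.

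The factor $a^n_t$ adds to the estimator $t-N_th$ times the average of the summands $g(\widehat c^{\,n}_{ik})-B(g)^n_{ik}$. These summands are $\lesssim1+\max_i|\chi_i|^2=O_p(1)$. Also $\int_{N_th}^tg(c_s)\ds s=O(h)$. Hence $\widehat S(g)^n_t-S(g)_t$ equals $h$ times the sum of (\ref{taylor}) over $i<N_t$, up to an error $O_p(h)=o_p(\Delta^{1/4})$ that is uniform in $t\le T$.

\subsection{Asymptotic negligibility}
By (\ref{osc}) and (\ref{AU}), $h\sum_i\E|\beta_i|\lesssim\eta$ and $h\sum_i\E|\beta_i|^3\lesssim\eta^3+h$. By lemma \ref{lem.dec} and Cauchy--Schwarz, $h\sum_i|\chi_i|=O_p(h^{1/2})$. With (\ref{scales}), it follows that
\[
h\sum_i|R^5_i|=O_p\big(h+\eta\Delta^{1/4}+\eta^3\big)=o_p(\Delta^{1/4}).
\]

We check (\ref{negl}) for $R^1,\dots,R^4$. By (\ref{osc}), (\ref{AU}) and $\|\omega_i\|_4^2\lesssim\|\omega_i\|_2$, the sums $h\sum_i\|R_i\|_2^2$ are respectively
\[
O(h),\qquad O(\Delta^{1/2}),\qquad O(\eta^2h^{1/2}),\qquad O(\eta^4).
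\]
All four are $o(\eta^2)$. It remains to bound the conditional means.
\begin{itemize}
\item[(i)] Both terms of $R^1_i$ are averages of $c$ over $I_i$ with deterministic weights. By (\ref{c.dec}), $|\E_{ih}R^1_i|\lesssim h=o(\Delta^{1/4})$.
\item[(ii)] For $a>ik$ we have $\E_{ih}z_a=0$, so $\E_{ih}P_i=\avg_a\E_{ih}[z_a\circ(\bar b_a-\E_{ih}\bar b_a)]$. Each time point lies in at most $l$ windows, and $(l/k)(l\Delta)^{-1/2}\lesssim\Delta^{1/4}/h$. Hence
\[
h\,\|\E_{ih}R^2_i\|_1\lesssim\Delta^{1/4}\int_{I_i}\|b_s-\E_{ih}b_s\|_2\ds s .
\]
The sum over $i$ is $o(\Delta^{1/4})$ by (\ref{pred}).
\item[(iii)] By (\ref{c.dec}), $\bar c_i-c_{ih}$ is $O(h)$ plus a deterministic convex combination of the increments $L^c_{j\Delta}-L^c_{ih}$. Lemma \ref{lem.orth}, applied to the entries of $L^c$, gives
\[
h\sum_i\|\E_{ih}R^3_i\|_1=O(\eta h)+o(\Delta^{1/4})=o(\Delta^{1/4}).
\]
\item[(iv)] By lemma \ref{lem.cov}, (\ref{osc}) and (\ref{tuning}), and since $\eta^2k\Delta^{3/4}=\Delta^{1/4}$,
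\begin{equation}\label{R4}
h\sum_i\|\E_{ih}R^4_i\|_1\lesssim\eta^2\big(h^{1/2}+\eta^2+|\theta_n-\theta|\big)=o(\Delta^{1/4}).
\end{equation}
\end{itemize}
We have shown that, uniformly in $t\le T$,
\[
\Delta^{-1/4}\big[\widehat S(g)^n_t-S(g)_t\big]=\sum_{i<N_t}\zeta_i+o_p(1),\qquad
\zeta_i=h\Delta^{-1/4}\,g'_i\cdot U_i=\frac{h^{1/2}}\eta\,g'_i\cdot U_i .
\]

\subsection{Stable convergence in law}
By (\ref{AU}), $\E_{ih}\zeta_i=0$. We verify the three conditions in (\ref{jacod}).

By the inequality in (\ref{R4}), $\sum_{i<N_t}\E_{ih}\zeta_i^{\otimes2}$ differs by $o(1)$ in $L^1$ from the Riemann sum of $V(g)_t$ at the points $ih$. That sum converges to $V(g)_t$, because $c$ and $\gamma$ are c\`adl\`ag. The second condition follows from (\ref{AU}), which gives $\sum_i\E|\zeta_i|^4\lesssim h$. The third is lemma \ref{lem.orth} with $j=(i+1)k$.

Since $T$ is arbitrary, Jacod's theorem applies and proves theorem \ref{CLT}.\qed

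\begin{thebibliography}{99}
\bibitem{ab15} Altmeyer, R. and Bibinger, M. (2015). Functional stable limit theorems for quasi-efficient spectral covolatility estimators. \textit{Stochastic Process. Appl.} \textbf{125}, 4556--4600.
\bibitem{b08} Barndorff-Nielsen, O. E., Hansen, P. R., Lunde, A. and Shephard, N. (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. \textit{Econometrica} \textbf{76}, 1481--1536.
\bibitem{c18} Chen, R. Y. (2018). Inference for volatility functionals of multivariate It\^o semimartingales observed with jump and noise. arXiv:1810.04725.
\bibitem{c24} Chen, R. Y. (2024). ``Sound and Fury'': nonlinear functionals of volatility matrix in the presence of jump and noise. arXiv:2404.00606.
\bibitem{hh80} Hall, P. and Heyde, C. C. (1980). \textit{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem{j09} Jacod, J., Li, Y., Mykland, P. A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: the pre-averaging approach. \textit{Stochastic Process. Appl.} \textbf{119}, 2249--2276.
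\bibitem{jpv10} Jacod, J., Podolskij, M. and Vetter, M. (2010). Limit theorems for moving averages of discretized processes plus noise. \textit{Ann. Statist.} \textbf{38}, 1478--1545.
\bibitem{jp12} Jacod, J. and Protter, P. (2012). \textit{Discretization of Processes}. Springer.
\bibitem{jr13} Jacod, J. and Rosenbaum, M. (2013). Quarticity and other functionals of volatility: efficient estimation. \textit{Ann. Statist.} \textbf{41}, 1462--1484.
\bibitem{js03} Jacod, J. and Shiryaev, A. N. (2003). \textit{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\bibitem{k13} Koike, Y. (2013). Limit theorems for the pre-averaged Hayashi--Yoshida estimator with random sampling. arXiv:1302.4887.
\bibitem{k14} Koike, Y. (2014). Time endogeneity and an optimal weight function in pre-averaging covariance estimation. arXiv:1403.7889.
\bibitem{llx19} Li, J., Liu, Y. and Xiu, D. (2019). Efficient estimation of integrated volatility functionals via multiscale jackknife. \textit{Ann. Statist.} \textbf{47}, 156--176.
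\bibitem{ltt17} Li, J., Todorov, V. and Tauchen, G. (2017). Adaptive estimation of continuous-time regression models using high-frequency data. \textit{J. Econometrics} \textbf{200}, 36--47.
\bibitem{m09} Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. \textit{Scand. J. Stat.} \textbf{36}, 270--296.
\bibitem{mz09} Mykland, P. A. and Zhang, L. (2009). Inference for continuous semimartingales observed at high frequency. \textit{Econometrica} \textbf{77}, 1403--1445.
\end{thebibliography}

\end{document}
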